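\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb{C}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\fo}{\mathcal{F}_1}
\newcommand{\ft}{\mathcal{F}_2}
\newcommand{\tovtw}{\mathscr{T}(\mathcal{F}_1,V,\mathcal{F}_2,W)}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Short proofs for range decreasing maps]{Short proofs of two theorems on range decreasing maps between generalized loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V,W$ be compact connected manifolds and $\fo,\ft$ smoothness classes of $C^\infty$, H\"older or Sobolev type. A map $f$ from a subset of $\fo(V,M)$ to $\ft(W,M)$ is range decreasing when the image of $f(x)$ always lies in the image of $x$. N.~Zhang showed that $f$ is the pullback by a map $W\to V$ in two situations: for group homomorphisms on the identity component and certain other components, when $M$ is a Lie group of dimension at least two, and for holomorphic maps, under a total reality condition. We give short elementary proofs of both theorems. The first proof takes place in the group itself and needs no continuity or linearization of $f$. The second rests on the minimum principle for one harmonic function.
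\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $V$ and $W$ be compact connected $C^\infty$ manifolds, possibly with boundary, and let $M$ be a $C^\infty$ manifold of positive finite dimension, without boundary. By a smoothness class $\cf$ on $V$ we mean one of the following: $C^\infty$; $C^{k,\alpha}$ with $k\ge0$ and $0\le\alpha\le1$; $W^{k,p}$ with $k\ge1$, $1\le p<\infty$ and either $kp>\dim V$ or $(k,p)=(\dim V,1)$. The maps $V\to M$ of class $\cf$ form the generalized loop space $\cf(V,M)$, and $E_v(x)=x(v)$ denotes evaluation at $v\in V$. For a Lie group $G$, pointwise multiplication makes $\cf(V,G)$ a Lie group, whose identity component is written $\cf^0(V,G)$.

Fix smoothness classes $\fo$ on $V$ and $\ft$ on $W$. Following \cite{Z}, we call a map $f$ from a subset of $\fo(V,M)$ to $\ft(W,M)$ range decreasing if
$$f(x)(W)\subset x(V)$$
for all $x$ in its domain. The basic examples are the pullback operators $\phi^*:x\mapsto x\circ\phi$. Here $\phi$ belongs to $\tovtw$, the set of maps $W\to V$ that pull $\fo(V,\br)$ back into $\ft(W,\br)$. The two principal results of Zhang's paper \cite{Z} give conditions under which there are no other examples. Our purpose is to prove both of them more simply. The first is contained in the following

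\begin{thm}\label{group}
Let $G$ be a Lie group with $2\le\dim_\br G<\infty$, let $\Gamma$ be $\fo^0(V,G)$ or $\fo(V,G)$, and let $f:\Gamma\to\ft(W,G)$ be a range decreasing group homomorphism, not assumed continuous. Then there is $\phi\in\tovtw$ such that $f=\phi^*$ on each component of $\Gamma$ containing a map whose image is not a whole component of $G$.

In particular, $f=\phi^*$ on $\fo^0(V,G)$ and on each component of $\Gamma$ containing a map with nowhere dense image. If $\dim_\br V<\dim_\br G$, then $f=\phi^*$ on all of $\Gamma$.
\end{thm}

The second paragraph is \cite[Theorem 1.1]{Z}. Its proof there begins by showing that $f$ is smooth, using the Closed Graph Theorem and the smoothness of continuous homomorphisms of infinite dimensional Lie groups. It then passes to Lie algebras and studies the supports of the resulting linear functionals. All of this is replaced here by the single paragraph that proves Proposition \ref{common}.

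The condition on images in the first paragraph of Theorem \ref{group} is not new. Zhang and Liu \cite[Section 1]{ZL} report that a sequel to \cite{Z} obtains it, also for noncompact $V$ and infinite dimensional $G$, and that on $C^\infty(S^3,\mathrm{SU}(2))$ some such condition is needed. We know that sequel only through their summary, so our comparisons of proofs refer to \cite{Z}. The paper \cite{ZL} takes these theorems as input and describes $f$ on the remaining components. For a related result on continuous maps into a locally convex space see \cite{E}.

Now let $M$ be a complex manifold, so that $\cf(V,M)$ is a complex manifold as well. A $C^1$ immersion into $M$ is totally real if no image of a tangent space contains a complex line.

\begin{thm}\label{holo}
Suppose that the elements of class $C^1$ are dense in $\fo(V,M)$. Let $\Omega\subset\fo(V,M)$ be open and connected, and let $f:\Omega\to\ft(W,M)$ be holomorphic and range decreasing. Assume that for some $y\in\Omega$ of class $C^1$ and some open set $V_1\subset V$, the map $y|_{V_1}$ is a totally real embedding and
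$$y(V\setminus V_1)\cap y(V_1)=\emptyset,\qquad f(y)(W)\cap y(V_1)\ne\emptyset .$$
Then $f$ is the restriction of $\phi^*$ for some $\phi\in\tovtw$.
\end{thm}

This contains \cite[Theorem 1.3]{Z}, where $C^{k,\alpha}(V,M)$ with $k\ge1$, or $C^\infty(V,M)$, is assumed to embed densely in $\fo(V,M)$ and to contain $y$. The proof in \cite{Z} follows the point $p$ with $f(x)(w)=x(p)$ as $x$ runs through a holomorphic disc in a specially constructed chart. It shows in turn that $p$ is continuous, differentiable and constant. We need no regularity of $p$: the difference between $f(x)(w)$ and the value of $x$ at a fixed point lies in a cone around $\br^m\subset\bc^m$, and the minimum principle forces it to vanish.

The paper is arranged as follows. Section \ref{bg} collects standard facts on mapping spaces and settles the regularity of $\phi$ for both theorems.

Section \ref{hom} proves Theorem \ref{group}. The main step adapts to groups the sum of squares and compactness argument by which one classically finds the characters of $C^\infty(V,\br)$ (cf. \cite[Problem 1-C]{MS}). The last step, Proposition \ref{omit}, is a variant of the perturbation that ends the proof in \cite{Z}.

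Sections \ref{tr} and \ref{hm} prove Theorem \ref{holo} and are independent of Section \ref{hom}. The positivity of $\re\sum\zeta_j^2$ near $\br^m$, used in Section \ref{tr}, is familiar from the approximation theorem of Baouendi and Treves \cite{BT}. The reduction to the maps $E_w\circ f$ and the connectedness argument in $W$ are taken from \cite{Z}, as is the idea of moving $y$ by a bump function. No result of \cite{Z} or of its successors is used.

\section{Background}\label{bg}

\subsection{Mapping spaces}\label{spaces}

We use the following basic properties of the classes $\cf$ (see \cite{K,P}). Being of class $\cf$ is a local condition. The inclusions $C^\infty(V,M)\subset\cf(V,M)\subset C(V,M)$ are continuous. A smooth map $N\to M$ induces by composition a continuous map $\cf(V,N)\to\cf(V,M)$.

Let $M$ be complex. Its mapping spaces have the following charts (see \cite{L} and \cite[Subsection 1.1]{LS}). There is a smooth map $e$ from a neighborhood of the zero section of $TM$ to $M$, holomorphic on the fibers, with $e(0_q)=q$. Together with the bundle projection, it maps that neighborhood diffeomorphically onto a neighborhood of the diagonal in $M\times M$. For $y\in\cf(V,M)$, the map
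\begin{equation}\label{chart}
\xi\mapsto e\circ\xi
\end{equation}
is biholomorphic from a neighborhood of $0$ in the space $\cf(y^*TM)$ of sections onto a neighborhood of $y$. If $y$ is $C^1$, then $e\circ\xi$ is $C^1$ exactly when $\xi$ is. The evaluations $E_v$ are holomorphic. By the identity theorem, two holomorphic maps from a connected open set $\Omega\subset\cf(V,M)$ to $M$ are equal once they agree on a nonempty open subset (see \cite{H}).

\subsection{Perturbations and the regularity of $\phi$}\label{pert}

Let $z:U\to\br^d$ be a chart of a real manifold $M$, and let $U'$ be a relatively compact open subset of $U$. Choose $\beta\in C_c^\infty(U)$ equal to $1$ on $U'$. For $q\in M$ and small $\zeta\in\br^d$, set
$$q\oplus\zeta=z^{-1}\big(z(q)+\beta(q)\zeta\big)\ \text{ if } q\in U,\qquad q\oplus\zeta=q\ \text{ otherwise}.$$
This is smooth in $(q,\zeta)$. Hence, for $y\in\cf(V,M)$ and small $\eta\in\cf(V,\br^d)$, the map $y\oplus\eta$ lies in $\cf(V,M)$ and tends to $y$ as $\eta\to0$. On $y^{-1}(U')$ we have $z\circ(y\oplus\eta)=z\circ y+\eta$.

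\begin{lemma}[{cf. \cite[Proposition 2.1]{Z}}]\label{reg}
Let $\phi:W\to V$ be any map. If $x\circ\phi\in\ft(W,M)$ for all $x$ in a nonempty open set $\Omega\subset\fo(V,M)$, then $\phi\in\tovtw$.
\end{lemma}

\begin{proof}
Fix $y\in\Omega$, $u\in\fo(V,\br)$ and $w_0\in W$. Take a chart as above with $y(\phi(w_0))\in U'$. For small $\varepsilon>0$, the map $x=y\oplus(\varepsilon u,0,\dots,0)$ lies in $\Omega$. Since $y\circ\phi$ is continuous, it sends a neighborhood of $w_0$ into $U'$. On that neighborhood
$$\varepsilon\,u\circ\phi=z_1\circ x\circ\phi-z_1\circ y\circ\phi,$$
and the right hand side is of class $\ft$.
\end{proof}

\section{Group homomorphisms}\label{hom}

In this section we prove Theorem \ref{group}. Let $G$ and $\Gamma$ be as in that theorem, put $n=\dim_\br G$, and let $h:\Gamma\to G$ be a group homomorphism with
\begin{equation}\label{range}
h(x)\in x(V),\qquad x\in\Gamma .
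\end{equation}
Then $h$ fixes the constants in $\Gamma$, and every element of $\ker h$ takes the value $1$ somewhere.

For a basis $X_1,\dots,X_n$ of the Lie algebra of $G$, write
$$a_j(t)=\exp(tX_j),\qquad b(t)=\exp\big(t(X_1+\dots+X_n)\big),\qquad A=\bigcup_{j=1}^n a_j([-2,2]).$$
After scaling the basis down, $\exp$ is injective on $\{\sum t_jX_j:|t_j|\le2\}$, and
$$\Phi(t_1,\dots,t_n)=a_1(t_1)\cdots a_n(t_n)$$
maps $(-1,1)^n$ diffeomorphically onto an open neighborhood $U$ of $1$. Because $n\ge2$, the vector $X_1+\dots+X_n$ is not a multiple of any $X_j$. Therefore
\begin{equation}\label{cross}
b(t)\in A\ \text{ and }\ |t|\le1\quad\Longrightarrow\quad t=0 .
\end{equation}
For $u\in\fo(V,\br)$, the maps $a_j\circ u$ and $b\circ u$ lie in $\fo^0(V,G)$, as one sees by scaling $u$ to $0$.

\begin{prop}\label{common}
There is a point $v\in V$ such that $x(v)=1$ for every $x\in\ker h$ with $x(V)\subset A$.
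\end{prop}

\begin{proof}
If not, compactness of $V$ gives $x_1,\dots,x_r\in\ker h$, with values in $A$, that are nowhere simultaneously equal to $1$. Choose a smooth function $\rho:G\to[0,1/r]$ vanishing exactly at $1$, and put $y_i=b\circ\rho\circ x_i$. Fix $i$. By (\ref{range}), $h(y_i)=b(s)$ for some $s\in[0,1/r]$. Then also $h(x_iy_i)=b(s)$, so (\ref{range}) gives a point $g\in x_i(V)\subset A$ with
$$g\,b(\rho(g))=b(s),\qquad\text{that is,}\qquad g=b(s-\rho(g)).$$
By (\ref{cross}), $s=\rho(g)$. Hence $g=1$ and $s=\rho(1)=0$. Thus every $y_i$ lies in $\ker h$, and so does
$$y_1\cdots y_r=b\circ(\rho\circ x_1+\dots+\rho\circ x_r).$$
The sum in parentheses takes its values in $(0,1]$. By (\ref{cross}), this element of $\ker h$ never takes the value $1$, a contradiction.
\end{proof}

Fix such a point $v$.

\begin{prop}\label{identity}
We have $h=E_v$ on $\fo^0(V,G)$.
\end{prop}

\begin{proof}
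Let $u\in\fo(V,(-1,1))$. By (\ref{range}), $h(a_j\circ u)=a_j(s)$ with $|s|<1$. Then $a_j\circ(u-s)$ lies in $\ker h$ and has values in $A$, so it equals $1$ at $v$. This says that $h(a_j\circ u)=a_j(u(v))$. Through $\Phi$, each element of $\fo(V,U)$ is a product of $n$ maps of this form. Finally, $\fo(V,U)\cong\fo(V,(-1,1)^n)$ is a connected open neighborhood of $1$ in $\fo(V,G)$, so it generates $\fo^0(V,G)$.
\end{proof}

\begin{prop}\label{omit}
If $x\in\Gamma$ and $x(V)$ is not a whole component of $G$, then $h(x)=x(v)$.
\end{prop}

\begin{proof}
By Proposition \ref{identity} we may suppose that $\Gamma=\fo(V,G)$. Replacing $x$ by $h(x)^{-1}x$, we may also suppose that $h(x)=1$. Then $x(V)$ lies in the identity component $G^0$ of $G$ and omits some $g\in G^0$.

Assume that $x(v)\ne1$. Since $n\ge2$, the manifold $G^0\setminus\{x(v)\}$ is connected, so it contains a smooth path $\gamma:[0,1]\to G$ from $1$ to $g$. The compact set $K=x^{-1}(\gamma([0,1]))$ does not contain $v$. Take a smooth function $\chi:V\to[0,1]$ with $\chi(v)=0$ and $\chi|_K=1$, and put $y=\gamma\circ\chi$. Scaling $\chi$ to $0$ shows that $y\in\fo^0(V,G)$, so $h(y)=y(v)=1$. Hence $xy^{-1}\in\ker h$, and $x(p)=y(p)$ for some $p\in V$. But then $p\in K$, so $x(p)=\gamma(1)=g$. This contradicts the choice of $g$.
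\end{proof}

\noindent{\it Proof of Theorem \ref{group}.}
For $w\in W$, apply the three propositions to $h=E_w\circ f$, and call the resulting point $\phi(w)$. Then $f(x)=x\circ\phi$ if $x\in\fo^0(V,G)$, and also if $x(V)$ is not a whole component of $G$. Both sides are multiplicative in $x$, and the components of $\Gamma$ are the cosets of $\fo^0(V,G)$. So equality at one point of a component gives equality on that component. Lemma \ref{reg}, with $\Omega=\fo^0(V,G)$, shows that $\phi\in\tovtw$.

A nowhere dense set is not a component of $G$, so only the last assertion remains. Given $x\in\Gamma$, a smooth map $x'$ that is uniformly close enough to $x$ satisfies $x^{-1}x'\in\fo(V,U)$. It therefore lies in the component of $x$. If $\dim_\br V<n$, then $x'(V)$ has measure zero and is not a component of $G$.
\qed

\section{Total reality and evaluation maps}\label{tr}

In this section and the next, $M$ is a complex manifold and the $C^1$ elements are dense in $\fo(V,M)$. We put $l=\dim_\br V$ and $m=\dim_\bc M$. When $l\le m$, we write $\iota$ for the standard inclusion $\br^l\subset\br^m\subset\bc^m$.

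Call $v\in V$ a \emph{simple point} of a $C^1$ map $y:V\to M$ if $y^{-1}(y(v))=\{v\}$ and $d_vy$ is injective with totally real image. The condition on $d_vy$ means that the $l$ partial derivatives of $y$ at $v$ are linearly independent over $\bc$. In particular, it implies $l\le m$.

\begin{prop}\label{cone}
Let $\Omega\subset\fo(V,M)$ be open and connected, and let $h:\Omega\to M$ be holomorphic with $h(x)\in x(V)$ for all $x\in\Omega$. Suppose that $h(y)=y(v)$, where $y\in\Omega$ is $C^1$ and $v$ is a simple point of $y$. Then $h=E_v$ on $\Omega$.
\end{prop}

\begin{proof}
Take coordinates $t$ on $V$ centered at $v$, and a holomorphic chart $z:U\to\bc^m$ around $y(v)$. After a complex linear change of $z$, the differential of $z\circ y$ at $v$ is $\iota$. Let $B$ be a compact coordinate ball or half-ball centered at $v$, so small that
\begin{equation}\label{close}
y(B)\subset U\qquad\text{and}\qquad\|d(z\circ y)-\iota\|<1/3\ \text{ on }B .
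\end{equation}
Let $\co$ be a balanced open neighborhood of $0\in\fo(y^*TM)$ that the chart (\ref{chart}) maps into $\Omega$. Fix $\xi\in\co$ of class $C^1$. Then $x_\lambda=e\circ(\lambda\xi)\in\Omega$ is holomorphic in $\lambda$ on a disc $|\lambda|<R$ with $R>1$.

As $\lambda\to0$, we have $x_\lambda\to y$ in the $C^1$ topology and $h(x_\lambda)\to y(v)$. Since $v$ is simple, $y(v)$ lies outside the compact set $y(\overline{V\setminus B})$. So for small $\lambda$, (\ref{close}) holds with $x_\lambda$ in place of $y$, and $h(x_\lambda)\notin x_\lambda(V\setminus B)$. Consequently $h(x_\lambda)=x_\lambda(p)$ for some $p\in B$, depending on $\lambda$.

Consider the holomorphic map
$$g(\lambda)=z(h(x_\lambda))-z(x_\lambda(v))\in\bc^m,$$
defined on a small disc about $0$. The mean value inequality on $B$ gives $|g(\lambda)-\iota t(p)|\le|t(p)|/3$. As $\iota t(p)$ is real,
$$|\im g(\lambda)|\le\tfrac13|t(p)|\le\tfrac12|\re g(\lambda)| .$$
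It follows that
$$\re\sum_{j=1}^m g_j^2=|\re g|^2-|\im g|^2\ge\tfrac35|g|^2 .$$
The left hand side is harmonic and nonnegative, and it vanishes at $\lambda=0$. By the minimum principle it vanishes identically, and hence so does $g$.

Thus $h(x_\lambda)=x_\lambda(v)$ for small $\lambda$, and by analytic continuation for $\lambda=1$. The $C^1$ elements are dense in $\co$, so $h=E_v$ on the image of $\co$. The identity theorem completes the proof.
\end{proof}

\section{Holomorphic maps}\label{hm}

In this section we deduce Theorem \ref{holo} from Proposition \ref{cone}. For this we need enough maps with simple points.

\begin{lemma}\label{simple}
{\rm(a)} The set $S(y)$ of simple points of a $C^1$ map $y:V\to M$ is open.

{\rm(b)} Let $l\le m$ and $v\in V$. Every nonempty open set $\Omega\subset\fo(V,M)$ contains a $C^1$ map having $v$ as a simple point.
\end{lemma}

\begin{proof}
(a) A simple point $v$ has an open neighborhood $B$ on which $y$ is an injective totally real immersion. All $p\in B$ with $y(p)$ outside the compact set $y(V\setminus B)$ are simple, and they form a neighborhood of $v$.

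(b) Take $y\in\Omega$ of class $C^1$ and coordinates $t$ centered at $v$. Take a holomorphic chart $z:U\to\bc^m$ and a set $U'\ni y(v)$ as in Subsection \ref{pert}. Let $\chi:V\to[0,1]$ be smooth and supported in the intersection of $y^{-1}(U')$ with the domain of $t$, with $\chi^{-1}(1)=\{v\}$ and $d_v\chi=0$. For small $s\in\bc$ and $c\in\bc^m$,
$$y_{s,c}=y\oplus\big(\chi\cdot(s\,\iota t+c)\big)$$
is a $C^1$ element of $\Omega$. The Jacobian of $z\circ y_{s,c}$ at $v$ is the complex $m\times l$ matrix $d_v(z\circ y)+s\iota$. Its upper $l\times l$ minor is a monic polynomial in $s$. Fix a small $s$ that is not a root. Then the columns are independent over $\bc$ for every $c$.

If $y_{s,c}(p)=y_{s,c}(v)$ with $p\ne v$, then $y(p)\in U$, and solving for $c$ gives
$$c=\frac{z(y_{s,0}(p))-z(y(v))}{1-\chi(p)} .$$
The right hand side is a $C^1$ function of $p\in y^{-1}(U)\setminus\{v\}$ that does not involve $c$. Since $l<2m$, its image has measure zero in $\bc^m$. For small $c$ outside this image, $v$ is a simple point of $y_{s,c}$.
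\end{proof}

\noindent{\it Proof of Theorem \ref{holo}.}
Let $W'$ be the set of $w\in W$ such that $E_w\circ f=E_v|_\Omega$ for some $v\in V$. All points of $V_1$ are simple points of $y$. So $l\le m$, and $W'\ne\emptyset$ by Proposition \ref{cone}.

The set $W'$ is closed. Indeed, let $w_i\to w$ and $E_{w_i}\circ f=E_{v_i}|_\Omega$. Along a subsequence $v_i$ tends to some $v$, and then $f(x)(w)=\lim x(v_i)=x(v)$ for all $x\in\Omega$.

The set $W'$ is also open. Let $E_{w_0}\circ f=E_{v_0}|_\Omega$, and use Lemma \ref{simple}(b) to choose a $C^1$ map $\tilde y\in\Omega$ with $v_0\in S(\tilde y)$. The set $\tilde y(V\setminus S(\tilde y))$ is compact by Lemma \ref{simple}(a), and it does not contain $f(\tilde y)(w_0)=\tilde y(v_0)$. So it does not contain $f(\tilde y)(w)$ for $w$ near $w_0$. As $f$ is range decreasing, $f(\tilde y)(w)$ is then the value of $\tilde y$ at a simple point, and Proposition \ref{cone} gives $w\in W'$.

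Since $W$ is connected, $W'=W$. Hence there is a map $\phi:W\to V$ with $f(x)=x\circ\phi$ for all $x\in\Omega$, and $\phi\in\tovtw$ by Lemma \ref{reg}.
\qed

\begin{thebibliography}{MS}

\bibitem[BT]{BT} M. S. Baouendi, F. Treves, A property of the functions and distributions annihilated by a locally integrable system of complex vector fields, Ann. of Math. 113 (1981), 387--421.

\bibitem[E]{E} Y. Enami, Range preserving maps between the spaces of continuous functions with values in a locally convex space, Proc. Amer. Math. Soc. 149 (2021), 189--197.

\bibitem[H]{H} M. Herv\'e, Analyticity in infinite dimensional spaces, Walter de Gruyter, Berlin, 1989.

\bibitem[K]{K} N. Krikorian, Differentiable structures on function spaces, Trans. Amer. Math. Soc. 171 (1972), 67--82.

\bibitem[L]{L} L. Lempert, Holomorphic functions on (generalised) loop spaces, Math. Proc. R. Ir. Acad. 104A (2004), 35--46.

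\bibitem[LS]{LS} L. Lempert, E. Szab\'o, Rationally connected varieties and loop spaces, Asian J. Math. 11 (2007), 485--496.

\bibitem[MS]{MS} J. W. Milnor, J. D. Stasheff, Characteristic classes, Princeton University Press, Princeton, 1974.

\bibitem[P]{P} R. S. Palais, Foundations of global non-linear analysis, Benjamin, New York, 1968.

\bibitem[Z]{Z} N. Zhang, Range decreasing group homomorphisms and holomorphic maps between generalized loop spaces, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 24 (2023), no. 4, doi:10.2422/2036-2145.202111\_003. Statement numbers refer to the arXiv version.

\bibitem[ZL]{ZL} N. Zhang, L. Liu, A representation of range decreasing group homomorphisms, arXiv:2504.17459.

\end{thebibliography}

\end{document}
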